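# On support $\tau$-tilting graphs of algebras with acyclic quivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been conjectured that the support $\tau$-tilting graph of a connected finite-dimensional algebra $A$ is connected whenever $A$ and $0$ are joined by mutations. We disprove this for algebras with acyclic quivers, where the hypothesis is automatic. An algebra of dimension seven already gives infinitely many components. Moreover, every finite simplicial complex is homeomorphic to a retract of the complex of $\tau$-rigid pairs of an algebra with acyclic quiver. We also find the least number of vertices of an acyclic quiver for which the graph, respectively the complex, can be disconnected.

## 1. Introduction and main results

### 1.1. Background

Let $k$ be an algebraically closed field and $A$ a basic finite-dimensional $k$-algebra with $|A|$ simple modules. Mutation of support $\tau$-tilting modules [AIR] defines the *support $\tau$-tilting graph* $\mathcal H(A)$. It is the dual graph of the simplicial complex $\Delta(A)$ whose simplices are the basic $\tau$-rigid pairs [DF, DIJ].

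The graph is connected for $\tau$-tilting finite algebras, where $\Delta(A)$ is a sphere [DIJ], for hereditary algebras [BMRRT], and for gentle algebras [FGLZ]. It has at most two components for connected special biserial algebras [As] and connected surface rigid algebras [HL]. Further disconnected examples appear in [DIJ, T]. In all these disconnected cases, $A$ and $0$ lie in different components. Fu, Geng, Liu and Zhou formulated the following folklore conjecture, as a strengthening of the additive reachability conjecture of cluster theory (cf. [Q, Remark 5.9]).

**Conjecture 1.1** ([FGLZ, Conjecture 1.1]). *If $A$ is connected and $A$ is joined to $0$ in $\mathcal H(A)$, then $\mathcal H(A)$ is connected.*

If the quiver of $A$ is acyclic, then $|A|$ mutations lead from $A$ to $0$ (Lemma 2.2). So the conjecture predicts that $\mathcal H(A)$ is connected for every such algebra. We show that this fails, and that acyclicity does not prevent any finite homotopy type from occurring as a retract of $\Delta(A)$.

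### 1.2. Main results

We compose paths from left to right. Our first result is a local criterion.

**Theorem 1.2.** *Suppose that the quiver of $A$ has distinct vertices $1,2,3$, arrows $1\to2\to3$, and two arrows $1\to3$ which span $e_1Ae_3$. Then $\mathcal H(A)$ has infinitely many connected components.*

*In particular, Conjecture 1.1 fails for the seven-dimensional algebra*
$$\Lambda=k\big(\alpha,\alpha'\colon1\to3,\quad \beta\colon1\to2,\quad \gamma\colon2\to3\big)\big/(\beta\gamma).$$

This also answers a question of Terland [T, Section 3.3] on the existence of algebras with infinitely many components.

The proof in [FGLZ] for gentle algebras rests on the *$\tau$-reachable property*, which means that $\Delta(A)$ is connected. For $|A|>1$ this is weaker than connectedness of $\mathcal H(A)$, so one might hope that it survives for acyclic quivers. Our second result excludes this in a strong form. Recall that a simplicial complex is *flag* if every set of pairwise adjacent vertices is a simplex. Every barycentric subdivision is flag.

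**Theorem 1.3.** *Let $X$ be a finite flag complex with $n\ge1$ vertices. There is a connected algebra $A$, with an acyclic quiver on $2n+2$ vertices and with $\operatorname{rad}^3A=0$, such that:*

1. *$X$ is a full subcomplex of $\Delta(A)$;*
2. *$|X|$ is a retract of $|\Delta(A)|$;*
3. *no component of $\Delta(A)$ that meets $X$ contains a summand of $(A,0)$ or $(0,A)$.*

**Corollary 1.4.** *Consider connected algebras $A$ with acyclic quiver and $\operatorname{rad}^3A=0$.*

1. *There is one with four simple modules for which $\Delta(A)$ is disconnected.*
2. *Every finitely presented group is a retract of the fundamental group of a component of some $\Delta(A)$.*
3. *For every $q\ge1$, every finitely generated abelian group is a direct summand of some $H_q(\Delta(A),\mathbb Z)$.*

These examples are as small as possible. An algebra with an acyclic quiver on at most two vertices is hereditary, so Theorem 1.2 needs three vertices. The next result shows that neither the number of vertices nor the Loewy length in Corollary 1.4(1) can be lowered, apart from the trivial case $A=k$.

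**Theorem 1.5.** *Let $A$ have an acyclic quiver and $|A|>1$. If $|A|\le3$ or $\operatorname{rad}^2A=0$, then $\Delta(A)$ is connected.*

Thus $\Lambda$ is a connected $\tau$-reachable algebra with disconnected graph. This settles the question raised in [FGLZ, Remark 3.5].

Two limits should be stated. Theorem 1.3 gives a retraction, not a homotopy equivalence. Also, our counterexamples have finite global dimension and are not hereditary, so they are not $2$-Calabi–Yau tilted [KR]. The additive reachability conjecture itself is not decided here.

Our method is to enclose a $g$-vector cone by walls that carry infinitely many stable modules. Walls in the sense of [BST] were used to separate components by Terland [T]. The picture in Section 3 is related to Unger's study of tilting modules over wild quivers with three vertices [U]. Enlarging an algebra while preserving prescribed cones is in the spirit of the rank two constructions of [AHIKM]. The main new ingredient is a square-zero extension that creates walls on all sides of a given family of cones.

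Section 2 collects the tools. Sections 3 and 4 contain the two constructions, and Section 5 deduces Theorems 1.2 and 1.3. Theorem 1.5 is proved in Appendix A.

## 2. Cones and stable modules

### 2.1. Two-term complexes

Let $Q$ be the quiver of $A$. Modules are finite-dimensional right modules, viewed as representations of $Q$. We write $P_i=e_iA$, $I_i$ and $S_i$ for the projective, injective and simple modules at $i$. Thus $\operatorname{Hom}(P_j,P_i)=e_iAe_j$.

A *complex* is a minimal two-term complex $U=(U^{-1}\to U^0)$ of projective modules, taken in the homotopy category. It is *presilting* if $\operatorname{Hom}(U,U[1])=0$. It is *silting* if in addition its number $|U|$ of non-isomorphic indecomposable summands equals $|A|$. For any two-term complex of modules $V$ we have
$$\operatorname{Hom}(U,V[1])=\operatorname{Coker}\big(\operatorname{Hom}(U^0,H^0V)\to\operatorname{Hom}(U^{-1},H^0V)\big).\tag{2.1}$$

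The *$g$-vector* of $U$ is $g(U)=[U^0]-[U^{-1}]\in\mathbb Z^{Q_0}$. If $U$ is presilting, $C(U)$ denotes the closed cone spanned by the $g$-vectors of its indecomposable summands. A vector $\theta\in\mathbb R^{Q_0}$ is *rigid* if it lies in some $C(U)$.

For a module $M$, put $\theta(M)=\sum_i\theta_i\dim M_i$. A nonzero module $M$ is *$\theta$-stable* if $\theta(M)=0$ and $\theta$ is negative on its nonzero proper submodules. Equivalently, $\theta(M)=0$ and $\theta$ is positive on its nonzero proper quotients.

**Lemma 2.1.**

1. ([AIR, Theorems 2.10 and 3.2]) *Basic $\tau$-rigid pairs correspond to basic presilting complexes, and support $\tau$-tilting pairs to silting complexes. The pairs $(A,0)$ and $(0,A)$ correspond to $A$ and $A[1]$. Every basic presilting complex is a summand of a silting complex.*
2. ([AIR, Proposition 2.5 and Theorem 5.1], [DIJ, Corollary 6.7]) *The cones $C(U)$ form a simplicial fan with $\dim C(U)=|U|$. For presilting $U$, the terms $U^0$ and $U^{-1}$ have no common nonzero summand. Hence $C(U)$ lies in a closed orthant.*
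3. ([BST, Theorem 3.14], see also [Y]) *If $\theta$ is in the relative interior of $C(U)$, there are exactly $|A|-|U|$ isomorphism classes of $\theta$-stable modules.*

By (3), a vector with infinitely many non-isomorphic stable modules is not rigid. From now on we describe $\mathcal H(A)$ and $\Delta(A)$ in terms of complexes.

**Lemma 2.2.** *If $Q$ is acyclic, then $A$ and $A[1]$ are joined by $|A|$ mutations.*

*Proof.* Number the vertices so that $e_jAe_i=0$ for $j>i$. The complexes $\bigoplus_{i\le r}P_i[1]\oplus\bigoplus_{j>r}P_j$, for $0\le r\le|A|$, are silting. Consecutive ones differ in one summand. ∎

### 2.2. Obstructions to mutation

**Lemma 2.3.** *Let $\Omega\subset\mathbb R^{Q_0}$ be open. Suppose that the rigid points of $\partial\Omega$ lie in a finite union $Y$ of linear subspaces of codimension at least two. If $T$ is silting and $C(T)$ meets $\Omega$, then $C(T')$ meets $\Omega$ and lies in $\overline\Omega$ for every $T'$ in the component of $T$.*

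*Proof.* Let $T'$ be a mutation of $T$. Let $W$ be the union of the interiors of $C(T)$ and $C(T')$ and the relative interior of their common facet. This is a connected open set of rigid vectors. So $W\setminus Y$ is connected and disjoint from $\partial\Omega$.

The set $W\setminus Y$ is dense in $C(T)\cup C(T')$, so it meets $\Omega$. Hence it lies in $\Omega$. This proves the claim for $T$ and $T'$, and induction finishes the proof. ∎

For a module $L$, define
$$\varepsilon_L(\theta)=\max\{-\theta(L''):L''\text{ a quotient of }L\},\qquad \eta_L(\theta)=\max\{\theta(L''):L''\subseteq L\}.$$
These functions are continuous and nonnegative, and they are additive on direct sums of modules.

**Lemma 2.4.** *Let $v$ be a vertex with $e_vAe_v=k$.*

1. *If $L\oplus L$ is a quotient of $\operatorname{rad}P_v$ and $\theta_v=\varepsilon_L(\theta)>0$, then $\theta$ is not rigid.*
2. *If $L\oplus L$ embeds in $I_v/\operatorname{soc}I_v$ and $-\theta_v=\eta_L(\theta)>0$, then $\theta$ is not rigid.*

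*Proof.* The statements are dual, so we prove (1). Choose a quotient $\bar L$ of $L$ of least dimension with $-\theta(\bar L)=\theta_v$. Then $\bar L\neq0$. For $\lambda\in k$, let $K_\lambda$ be the kernel of the surjection
$$\operatorname{rad}P_v\longrightarrow\bar L\oplus\bar L\longrightarrow\bar L,$$
where the second map is $(x,y)\mapsto x+\lambda y$. These kernels are pairwise distinct.

The module $M_\lambda=P_v/K_\lambda$ has top $S_v$ and radical $\bar L$, so $\theta(M_\lambda)=0$. A nonzero proper quotient of $M_\lambda$ has top $S_v$, and its radical is a proper quotient $L''$ of $\bar L$. Its weight $\theta_v+\theta(L'')$ is positive by the choice of $\bar L$. So $M_\lambda$ is $\theta$-stable.

An isomorphism $M_\lambda\cong M_\mu$ lifts to an endomorphism of $P_v$, which is a nonzero scalar. Hence $K_\lambda=K_\mu$ and $\lambda=\mu$. There are therefore infinitely many $\theta$-stable modules. ∎

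**Lemma 2.5.** *Suppose that $Q$ has $q$ arrows from $i$ to $j\neq i$. If $\theta$ is rigid and $\theta_i>0>\theta_j$, then $\theta_i^2+\theta_j^2\ge q\,|\theta_i\theta_j|$.*

*Proof.* Rational points are dense in each cone, so we may assume that $\theta=g(U)$ with $U$ presilting. Put $x=\theta_i$ and $y=-\theta_j$.

The Kronecker algebra $K$ with $q$ arrows $i\to j$ is a quotient of $A$. The complex $U\otimes_AK$ is presilting, and by Lemma 2.1(2) it has the form $P_j^y\to P_i^x$. So, over $K$, the homotopy map
$$\operatorname{End}(P_i^x)\oplus\operatorname{End}(P_j^y)\longrightarrow\operatorname{Hom}(P_j^y,P_i^x)$$
is onto. Comparing dimensions gives $x^2+y^2\ge qxy$. ∎

## 3. Enclosed triangles for $\Lambda$

In $\mathbb R^3$, put
$$p=(1,1,-1),\qquad w_i=(i,-1,1-i),\qquad g_i=p+w_i=(i+1,0,-i).$$
Let $R_i$ be the closed cone spanned by $p,w_i,w_{i+1}$. In the basis $p,\ w_0,\ (1,0,-1)$ it is given by $x\ge0$ and $iy\le z\le(i+1)y$. So the $R_i$ are three-dimensional and have disjoint interiors. The vector $g_i+g_{i+1}$ lies in the interior of $R_i$.

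**Lemma 3.1.** *Let $i\ge2$, and let $\theta\in\partial R_i$ lie on neither $\mathbb R_{\ge0}g_i$ nor $\mathbb R_{\ge0}g_{i+1}$. Then there are infinitely many non-isomorphic $\theta$-stable $\Lambda$-modules.*

*Proof.* For $j\ge2$, let $B_j$ be the preprojective Kronecker module with dimension vector $(j,0,j+1)$. Its spaces at $1$ and $3$ are the polynomials in $\xi$ of degree $<j$ and $\le j$. The arrow $\alpha$ is the inclusion and $\alpha'$ is multiplication by $\xi$. We have $\operatorname{End}B_j=k$. By considering degrees, a subspace of dimension $a>0$ at vertex $1$ generates a subspace of dimension at least $a+1$ at vertex $3$.

The following four cases cover all $\theta$ in the statement. In the last two, $j\in\{i,i+1\}$.

**Case 1: $\theta$ is a positive multiple of $p$.** Take the modules of dimension vector $(1,0,1)$ with $\alpha=1$ and $\alpha'=\lambda\in k$. They are stable and pairwise non-isomorphic.

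**Case 2: $\theta$ is a nonzero vector in the cone spanned by $w_i$ and $w_{i+1}$.** Then $\theta_1+\theta_2+\theta_3=0$ and $\theta_2,\theta_3<0$. Take the modules of dimension vector $(1,1,1)$ with $\alpha=\beta=1$, $\alpha'=\lambda$ and $\gamma=0$. Their proper submodules are supported on $\{2,3\}$, so they are stable. They are pairwise non-isomorphic.

**Case 3: $\theta=xg_j+yp$ with $x,y>0$.** Add to $B_j$ a one-dimensional space at vertex $2$. Put $\beta=0$, and let $\gamma$ be any nonzero map. The resulting module has dimension vector $(j,1,j+1)$, on which $g_j$ and $p$ vanish.

A nonzero proper submodule has dimension vector $(a,b,c)$ with $b\le1$ and $c\ge a+1$. The values of $p$ and $g_j$ on it are
$$a+b-c\le0,\qquad (j+1)a-jc\le a-j\le0.$$
If the second value is zero, then $a=j$ and $c=j+1$. Properness then forces $b=0$, so the first value is negative. Hence the module is stable.

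Since $\operatorname{End}B_j=k$, non-proportional choices of $\gamma$ give non-isomorphic modules.

**Case 4: $\theta=xg_j+yw_j$ with $x,y>0$.** Again add a one-dimensional space at vertex $2$. Now put $\gamma=0$, and let $\beta$ be any nonzero map. Both $g_j$ and $w_j$ vanish on this module.

The module is generated at vertex $1$. So a nonzero proper submodule has dimension vector $(a,b,c)$ with $a\le j-1$. If $a>0$, then $c\ge a+1$, and the values of $g_j$ and $w_j$ are
$$(j+1)a-jc\le a-j<0,\qquad ja-b-(j-1)c\le a-(j-1)\le0.$$
If $a=0$, the first value is nonpositive and the second is negative. Hence the module is stable.

Non-proportional choices of $\beta$ give non-isomorphic modules, and there are infinitely many of them because $j\ge2$. ∎

## 4. The algebra of a flag complex

Fix a flag complex $X$ on $\{1,\dots,n\}$, and put $m=12n$. We write $[x]_+=\max(x,0)$.

### 4.1. The construction

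Let $H$ be the path algebra of the quiver with vertices $s,a_1,\dots,a_n,b_1,\dots,b_n,t$ and the following arrows:

- $\gamma_i\colon a_i\to b_i$ for each $i$;
- $\alpha_i,\alpha_i'\colon a_i\to t$ and $\beta_i,\beta_i'\colon s\to b_i$ for each $i$;
- $8n$ arrows $a_i\to b_j$ whenever $i<j$ and $\{i,j\}\notin X$.

This quiver is connected, and $\operatorname{rad}^2H=0$. We use three kinds of $H$-modules:

- the projective module $P=e_sH$;
- the injective module $I=D(He_t)$, where $D=\operatorname{Hom}_k(-,k)$;
- the two-dimensional modules $E_i$ supported on the arrow $\gamma_i$, which acts as the identity.

Put
$$N=\Big(I\oplus\bigoplus_iE_i\Big)^{2m},\qquad N'=\Big(P\oplus\bigoplus_iE_i\Big)^{2m}.$$
Note that $N_s=0$ and $N'_t=0$.

Let $J_1$ be the right module $N$, with $H$ acting on the left through the character $H\to k$ of the vertex $s$. Let $J_2$ be the left module $DN'$, with $H$ acting on the right through the character of $t$. Define
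$$A=H\ltimes J,\qquad J=J_1\oplus J_2,\qquad J^2=0.$$
We regard $H$-modules as $A$-modules through $A\to A/J=H$.

Order the vertices as $s<a_1<\dots<a_n<b_1<\dots<b_n<t$. Then $e_uAe_v=0$ for $u>v$, and $e_vAe_v=k$. So $A$ is connected and its quiver is acyclic. Since $(\operatorname{rad}H)J_1=0=J_2(\operatorname{rad}H)$, we also have $\operatorname{rad}^3A=0$.

### 4.2. A copy of $X$ in $\Delta(A)$

Let $M_i$ be the $H$-module with generators $z$ at $a_i$ and $w,w'$ at $s$, subject to
$$z\gamma_i+w\beta_i+w'\beta_i'=0,\qquad z\alpha_i=z\alpha_i'=0.$$
Its minimal projective resolution over $H$ is
$$U_i=\big(P_{b_i}\oplus P_t^2\longrightarrow P_{a_i}\oplus P_s^2\big).$$
Put $\widetilde U_i=U_i\otimes_HA$.

**Proposition 4.1.** *The complexes $\widetilde U_i$ are indecomposable and pairwise non-isomorphic. The sum $\bigoplus_{i\in\sigma}\widetilde U_i$ is presilting if and only if $\sigma\in X$.*

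*Proof.* An endomorphism of $M_i$ multiplies $z$ by a scalar. The first relation forces it to multiply $w$ and $w'$ by the same scalar. So $U_i$ is indecomposable. The functor $-\otimes_AH$ sends $\widetilde U_i$ to $U_i$ and kills no nonzero minimal complex, so $\widetilde U_i$ is indecomposable as well. The $g$-vectors of the $\widetilde U_i$ are distinct.

For an $H$-module $M$, the spaces $\operatorname{Hom}(M_i,M)$ and $\operatorname{Hom}(U_i,M[1])$ are the kernel and the cokernel of
$$\varphi_i^M\colon M_{a_i}\oplus M_s^2\to M_{b_i}\oplus M_t^2,\qquad (x,y,y')\mapsto(x\gamma_i+y\beta_i+y'\beta_i',\ x\alpha_i,\ x\alpha_i').$$
This map is bijective for $M=P$, $I$ and $E_j$. Hence it is bijective for $N$ and $N'$.

Next, $(M_j)_t=0$. The image of $\varphi_i^{M_j}$ is spanned by $w\beta_i,w\beta_i',w'\beta_i,w'\beta_i'$, together with $z\gamma_j$ when $i=j$. So $\varphi_i^{M_j}$ is onto exactly when none of the additional arrows goes from $a_j$ to $b_i$.

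As an $H$-module, $H^0(\widetilde U_j)$ is $M_j\oplus(M_j\otimes_HJ_1)\oplus(M_j\otimes_HJ_2)$. The second summand is $N^2$. The third vanishes, because
$$D(M_j\otimes_HDN')\cong\operatorname{Hom}_H(M_j,N')=0.$$
Adjunction and (2.1) now give
$$\operatorname{Hom}(\widetilde U_i,\widetilde U_j[1])\cong\operatorname{Coker}\varphi_i^{M_j}\oplus(\operatorname{Coker}\varphi_i^N)^2=\operatorname{Coker}\varphi_i^{M_j}.$$
Thus $\widetilde U_i\oplus\widetilde U_j$ is presilting exactly when $\{i,j\}\in X$, including the case $i=j$. Since $X$ is flag, the result follows. ∎

### 4.3. An enclosing cone

Put
$$L=\bigoplus_iS_{b_i}\oplus\Big(I\oplus\bigoplus_iE_i\Big)^m,\qquad L'=\bigoplus_iS_{a_i}\oplus\Big(P\oplus\bigoplus_iE_i\Big)^m.$$

**Lemma 4.2.** *Over $A$, the module $L\oplus L$ is a quotient of $\operatorname{rad}P_s$, and $L'\oplus L'$ embeds in $I_t/\operatorname{soc}I_t$.*

*Proof.* As a vector space, $\operatorname{rad}(e_sA)=e_s\operatorname{rad}H\oplus J_1\oplus e_sJ_2$. The subspace $e_sJ_2$ is a submodule. Since $(\operatorname{rad}H)J_1=0$, the ideal $J$ annihilates the quotient by it. That quotient is
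$$e_s\operatorname{rad}H\oplus N=\bigoplus_iS_{b_i}^2\oplus N=L\oplus L.$$

In the same way, the left module $\operatorname{rad}(Ae_t)/J_1e_t$ is $(\operatorname{rad}H)e_t\oplus DN'=D(L'\oplus L')$. Applying $D$ gives the second claim. ∎

For $\theta\in\mathbb R^{2n+2}$, write
$$x_i=\theta_{a_i},\qquad y_i=-\theta_{b_i},\qquad c=\theta_s,\qquad d=-\theta_t.$$
The proper quotients of $I$ are the quotients of $\bigoplus_iS_{a_i}^2$. The proper submodules of $P$ are the submodules of $\bigoplus_iS_{b_i}^2$. By additivity,
$$\varepsilon_L(\theta)=\sum_i[y_i]_++m\sum_i\max(0,-x_i,y_i-x_i)+m\max\Big(d-2\sum_ix_i,\ 2\sum_i[-x_i]_+\Big),$$
$$\eta_{L'}(\theta)=\sum_i[x_i]_++m\sum_i\max(0,-y_i,x_i-y_i)+m\max\Big(c-2\sum_iy_i,\ 2\sum_i[-y_i]_+\Big).$$

Define the open cone
$$\Omega=\{\theta: c>\varepsilon_L(\theta),\ d>\eta_{L'}(\theta)\},$$
and put $h=h(\theta)=\sum_i[x_i]_+$.

Suppose that $\theta=\sum_i\lambda_ig(\widetilde U_i)$ with $\lambda_i\ge0$ and $\sum_i\lambda_i=1$. Then $x_i=y_i=\lambda_i$, $c=d=2$ and $\varepsilon_L(\theta)=\eta_{L'}(\theta)=1$. So all such vectors lie in $\Omega$.

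**Proposition 4.3.** *Let $\theta\in\overline\Omega$ be nonzero.*

1. *We have $c,d,h>0$ and $|x_i-y_i|\le h/(4n)$ for all $i$.*
2. *If $\theta\in\partial\Omega$, then $\theta$ is not rigid.*
3. *If $\theta$ is rigid, then $\{i:x_i>h/(2n)\}$ is a nonempty simplex of $X$.*

*Proof.* (1) We have $c\ge\varepsilon_L(\theta)$ and $d\ge\eta_{L'}(\theta)$, and every summand in the two formulas is nonnegative. With $\rho=\max(c,d)$, this gives
$$\sum_i[y_i]_+\le c,\qquad \sum_i[x_i]_+\le d,\qquad [-x_i]_+\le\frac\rho m,$$
$$\sum_i[y_i-x_i]_+\le\frac\rho m,\qquad \sum_i[x_i-y_i]_+\le\frac\rho m,$$
$$d\le2\sum_ix_i+\frac\rho m,\qquad c\le2\sum_iy_i+\frac\rho m.$$
If $\rho=0$, these inequalities force $\theta=0$. So $\rho>0$.

The last four inequalities yield
$$\rho\le2\min\Big(\sum_ix_i,\sum_iy_i\Big)+\frac{3\rho}m.$$
As $m\ge9$, we obtain $\rho\le3h\le3d$ and $\rho\le3\sum_i[y_i]_+\le3c$. Hence $c,d,h>0$. Finally, $|x_i-y_i|\le\rho/m\le3h/m=h/(4n)$.

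(2) On $\partial\Omega$ we have $c=\varepsilon_L(\theta)$ or $d=\eta_{L'}(\theta)$. By (1), the common value is positive. Apply Lemmas 4.2 and 2.4.

(3) The set is nonempty because $\max_ix_i\ge h/n$. Suppose that it contains $i<j$ with $\{i,j\}\notin X$. By (1),
$$\frac h{2n}<x_i\le h,\qquad \frac h{4n}<y_j\le2h.$$
So $x_i/y_j$ and $y_j/x_i$ are both less than $4n$, and therefore $x_i^2+y_j^2<8n\,x_iy_j$.

Since $J=e_sJ+Je_t$, the quiver of $A$ has the same $8n$ arrows $a_i\to b_j$ as that of $H$. This contradicts Lemma 2.5. So the set is pairwise adjacent in $X$, and hence is a simplex. ∎

## 5. Proofs of the main results

*Proof of Theorem 1.2.* Denote the two arrows $1\to3$ by $\alpha,\alpha'$. Let $V_i=(P_3^i\to P_1^{i+1})$ be given by the matrix, with entries in $k\alpha\oplus k\alpha'$, of the minimal projective resolution of the Kronecker module $B_{i+1}$. Over the Kronecker algebra, $B_{i+1}\oplus B_{i+2}$ is a tilting module.

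Since $e_1Ae_3=k\alpha\oplus k\alpha'$, each space $\operatorname{Hom}(V_i,V_j[1])$ is a quotient of the corresponding space over the Kronecker algebra. So $V_i\oplus V_{i+1}$ is presilting over $A$. Choose a silting complex $T_i$ with $V_i\oplus V_{i+1}\in\operatorname{add}T_i$.

Let $\pi\colon\mathbb R^{Q_0}\to\mathbb R^3$ be the projection onto the coordinates $1,2,3$. Let $\Omega_i$ be the preimage of the interior of $R_i$. Then $C(T_i)$ meets $\Omega_i$, because $\pi g(V_i\oplus V_{i+1})=g_i+g_{i+1}$.

The algebra $\Lambda$ is a quotient of $A$, and a $\pi(\theta)$-stable $\Lambda$-module is a $\theta$-stable $A$-module. For $i\ge2$, Lemma 3.1 therefore shows that the rigid points of $\partial\Omega_i$ lie in
$$\pi^{-1}(\mathbb Rg_i)\cup\pi^{-1}(\mathbb Rg_{i+1}).$$
Both subspaces have codimension two.

By Lemma 2.3, every silting complex in the component of $T_i$ has its cone in $\overline{\Omega_i}$. For $j\neq i$, this set is disjoint from $\Omega_j$. Hence $T_2,T_3,\dots$ lie in pairwise different components.

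Finally, $\Lambda$ is connected and satisfies the hypothesis of Conjecture 1.1 by Lemma 2.2. ∎

*Proof of Theorem 1.3.* Let $A$ be the algebra of Section 4. Proposition 4.1 proves (1).

Let $g\colon|\Delta(A)|\to\mathbb R^{2n+2}$ be the map that is affine on simplices and sends each vertex to its $g$-vector. It is continuous, and its values are nonzero rigid vectors. By Proposition 4.3(2),
$$Z:=g^{-1}(\Omega)=g^{-1}(\overline\Omega).$$
So $Z$ is open and closed, and is therefore a union of components. It contains $|X|$. It contains no $P_v$ or $P_v[1]$, since $c$ and $d$ are both positive on $\Omega$. This proves (3).

For $\zeta\in Z$ and $\theta=g(\zeta)$, put
$$r(\zeta)_i=\frac{[x_i-h/(2n)]_+}{\sum_j[x_j-h/(2n)]_+}.$$
By Proposition 4.3(3), these are the barycentric coordinates of a point of $|X|$. We obtain a continuous map $r\colon Z\to|X|$.

For $\zeta\in|X|$, the point $r(\zeta)$ lies in the smallest closed simplex containing $\zeta$. So straight lines give a homotopy from $r|_{|X|}$ to the identity. The simplicial pair $(Z,|X|)$ has the homotopy extension property, so $r$ is homotopic to a retraction $Z\to|X|$. Sending the remaining components to a point of $|X|$ proves (2). ∎

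*Proof of Corollary 1.4.* For (1), take $X$ to be a point and use Theorem 1.3(3). For (2) and (3), take a finite connected flag complex with the prescribed fundamental group or homology group, and use Theorem 1.3(2). ∎

## Appendix A. Connectedness in small cases

We prove Theorem 1.5. A *chain* is a sequence of nonzero presilting complexes in which the sum of any two consecutive terms is presilting. A *stalk* is a complex $P_i$ or $P_i[1]$. Since $|A|>1$, Lemma 2.2 places all stalks in one component of $\Delta(A)$. So it suffices to join every indecomposable presilting complex to a stalk by a chain.

### A.1. Radical square zero

We use the sign decomposition of Aoki [Ao]. Let $U$ be indecomposable presilting. Let $\sigma^+$ and $\sigma^-$ be the sets of vertices where $g(U)$ is positive and negative. We argue by induction on $|\sigma^+\cup\sigma^-|$. If one of the two sets is empty, then $U$ is a stalk.

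Otherwise, let $K$ be the path algebra on $\sigma^+\cup\sigma^-$ formed by the arrows of $Q$ from $\sigma^+$ to $\sigma^-$. Consider complexes whose degree $0$ summands are indexed by $\sigma^+$ and whose degree $-1$ summands are indexed by $\sigma^-$. They are given by the same matrices over $A$ and over $K$. The spaces $\operatorname{Hom}(V,W[1])$ also agree, because radical homotopies contribute zero.

Over $K$, choose a silting complex $T_0$ with $U\in\operatorname{add}T_0$. Its cone lies in the closed orthant $O$ that contains $g(U)$. The graph $\mathcal H(K)$ is connected by [BMRRT, Proposition 3.5] and [AIR, Theorem 4.1], and $C(K)\not\subseteq O$. So there are successive mutations $T_0,\dots,T_q$ such that $T_q$ is the first with cone not contained in $O$.

Let $W_j$ be the maximal common summand of $T_j$ and $T_{j+1}$. Then $U,W_0,\dots,W_{q-1}$ is a chain over $K$ with all $g$-vectors in $O$. It is therefore a chain over $A$. The cone $C(W_{q-1})$ lies in two different closed orthants, hence in a coordinate hyperplane. So the indecomposable summands of $W_{q-1}$ have smaller support, and induction applies. ∎

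### A.2. At most three vertices

For the path algebra of an acyclic quiver with two vertices, the indecomposable presilting complexes are the stalks and the resolutions of preprojective and preinjective modules. Two facts follow. Every nonzero presilting complex in a closed quadrant is joined to a stalk by a chain in that quadrant. The endomorphism algebra of every basic silting complex has an acyclic quiver. This settles the case $|A|=2$.

Let $|A|=3$, with $e_jAe_i=0$ for $j>i$. We prove the following claim for all such algebras at once, by induction on $\sum_i|g(U)_i|$:

> A nonzero presilting complex $U$ with $\theta=g(U)$ in a closed orthant $O$ is joined to a stalk by a chain in $O$.

If some $\theta_i=0$, apply the two-vertex case to the corresponding algebra $eAe$. If $\theta_1<0$ or $\theta_3>0$, then $U$ has a stalk summand. Using the duality $\operatorname{Hom}_A(-,A)[1]$, we may thus assume that $\theta=(a,-b,-c)$ with $a,b,c>0$. We may also assume that $e_1Ae_2\ne0$, since otherwise $P_2[1]$ is a summand of $U$.

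Now $U$ is the cone of a map $P_3^c\to Y$, where $Y=(P_2^b\to P_1^a)$. The complex $Y$ is presilting over
$$K=(e_1+e_2)A(e_1+e_2)\cong A/\langle e_3\rangle.$$
Choose a basic silting complex $T=T'\oplus T''$ over $K$ with $Y\cong T'^{\,u}\oplus T''^{\,v}$. Since $a,b>0$ and $e_1Ae_2\neq0$, some indecomposable summand of $Y$ is not a stalk. Hence $u+v<a+b$.

Regard $T$ as a complex over $A$. All morphisms from $T$ to shifts of $P_3$ vanish. So $A'=\operatorname{End}(T\oplus P_3)$ has an acyclic quiver with three vertices.

Let $f_j\colon F_j\to Y_j$, for $j=1,2$, be maps with $F_j\in\operatorname{add}P_3$ and $Y_j\in\operatorname{add}T$. Their cones $V_j$ are two-term complexes with $g$-vectors in $O$. The long exact sequences give
$$\operatorname{Hom}(V_1,V_2[1])\cong\operatorname{Hom}(F_1,Y_2)\big/\big(f_2\operatorname{Hom}(F_1,F_2)+\operatorname{Hom}(Y_1,Y_2)f_1\big).$$
The right-hand side is the same extension space for $f_1$ and $f_2$ viewed as complexes over $A'$.

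Thus $U$ corresponds to a presilting complex over $A'$ with $g$-vector $(u,v,-c)$. By induction, that complex is joined to a stalk by a chain in the orthant $(+,+,-)$. Taking cones, we obtain a chain in $O$ from $U$ to one of $T'$, $T''$ and $P_3[1]$. Each of these has a zero coordinate in its $g$-vector, a case already treated. ∎
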